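\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{caution}[theorem]{Caution}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}

\def\bbe{\mathbf{e}}
\def\bbv{\mathbf{v}}
\def\bbw{\mathbf{w}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\gotho{\mathfrak{o}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Wronskians and subsidiary radii on $p$-adic polyannuli}
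\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kedlaya and Xiao on the
continuity, convexity, polyhedrality and monotonicity of the subsidiary radii of a
differential module on a nonarchimedean polyannulus. The residual characteristic is
arbitrary, and the base field may carry derivations. Convexity comes from a limit
formula in terms of Wronskians, and integrality of slopes from a Frobenius
pushforward in all variables at once. We use neither the one-dimensional case
nor any decomposition theorem over a disc or annulus.
\end{abstract}

\tableofcontents

\section*{Introduction}

The Taylor series solving a $p$-adic differential equation may stop converging well
before they reach a singularity. For a differential module of rank $d$, the extent
of this failure at a Gauss point is recorded by $d$ numbers
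$e^{-f_1} \leq \cdots \leq e^{-f_d} \leq 1$, the \emph{intrinsic subsidiary radii}.
The first was studied by Christol and Dwork \cite{christol-dwork}, and the others go
back to Young \cite{young}. Their variation over a disc or annulus is described in
\cite[Theorem~11.3.2]{kedlaya-book}. Kedlaya and Xiao \cite[Theorem~3.3.9]{kx}
extended that description to generalized polyannuli, over a base field which may have
derivations of its own. They showed that the partial sums $F_l = f_1 + \cdots + f_l$
are convex and polyhedral in logarithmic coordinates, and that their slopes
satisfy integrality and sign conditions. Our purpose is to prove their theorem more simply.

The proof in \cite{kx} passes through dimension one. It starts from the variation and
decomposition theorems of \cite[Chapters~11 and~12]{kedlaya-book} and establishes
analogues for each derivation of the base field, where the slopes may have powers of
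$p$ in their denominators. It then splits the module on either side of a given
radius and compares slopes after a rotation. Finally it returns to higher dimension by
a theorem which detects polyhedral functions from their restrictions to lines.
Kedlaya and Tynan \cite{kedlaya-tynan} gave another treatment of that last step.
Poineau and Pulita \cite{pp-potential} found a short proof of continuity and
finiteness for the first radius on a curve without boundary, but they take the case of
an annulus as input. We know of no earlier proof of the Kedlaya--Xiao theorem which
avoids the one-dimensional theory.

We work on the whole polyannulus from the start, in three steps. First, we show that
$F_l$ is the exponential growth rate of the $l \times l$ Wronskians of a set of
generators (Theorem~\ref{T:wronskian}). These Wronskians are analytic functions, so
$F_l$ is convex. Second, we consider $H(s) = \sum_i \max\{f_i, s\}$ for $s>0$. For large
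$s$ this is read off from a Newton polygon, and Frobenius reduces the general case to
that one. As we apply Frobenius to all variables together, the coordinates are rescaled
by the same factor $p$ as the function, and no denominators arise. Third, these two facts
supply a supporting affine functional for $F_l$ at every point, boundary points included,
and a brief induction shows that finitely many of these suffice. The results over a field
that we need are all proved below, starting from basic algebra and the equivalence of
norms on a finite-dimensional space.

Several ingredients are borrowed. The quotient seminorm in Lemma~\ref{L:robba} is Robba's
device \cite{robba}, and decomposition over a field originates in \cite{robba, dwork-robba};
see also \cite[\S 3]{pp-III} and \cite[Theorems~1.4.21 and~1.5.6]{kx}. For $l=1$, our
convexity argument is that of \cite{christol-dwork}. Over $\CC((t))$, measuring
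irregularity by the growth of lattices is an idea of G\'erard and Levelt
\cite{gerard-levelt}. Differentiation in a generic direction is due to Dwork (see
\cite[\S 4.2]{bdv}) and is akin to the rotations of \cite{kedlaya-swan1, kx}. The use of
Frobenius comes from \cite{christol-dwork}; pushforwards are developed in
\cite{kedlaya-book, kx}, and antecedents in several variables in \cite{kedlaya-part3}.
What appears to be new is the Wronskian formula for general $l$ and $p$, together with
the route from there to the theorem.

The result is Theorem~\ref{T:main}. Its statement makes explicit two qualifications
which concern only noncompact polyannuli. Caution~\ref{C:reading} shows that
the statement is false without them.

\section{Differential modules over a field}

This section gives two formulas for subsidiary radii, one by Wronskians and one by Newton
polygons. It then reduces several derivations to one, and describes the effect of Frobenius.

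\subsection{Setup}

\begin{convention}
Let $L$ be a complete nonarchimedean field of characteristic zero, with valuation ring
$\gotho_L$ and residual characteristic $p$. If $p>0$, take $|p| = 1/p$ and put
$c = (\log p)/(p-1)$; if $p=0$, put $c=0$. Thus $|k!| \geq e^{-ck}$ and
$|k!|^{1/k} \to e^{-c}$. All norms are ultrametric. For an additive operator $T$ on a
normed space $V$, we write $|T|_V$ for its operator norm and
$|T|_{\spec,V} = \lim_k |T^k|_V^{1/k}$ for its spectral norm.
\end{convention}

\begin{defn}
Let $\partial_1, \dots, \partial_q$ be commuting derivations of $L$, and suppose
$z_1, \dots, z_q \in L$ satisfy $\partial_j z_j = 1$ and $\partial_i z_j = 0$ for
$i \neq j$. Put $\theta_j = z_j \partial_j$, so that
$\binom{\theta_j}{k} = z_j^k \partial_j^k/k!$. As in \cite{kx}, we call $L$ of
\emph{rational type}, with parameters $z_1, \dots, z_q$, if
\begin{equation} \label{E:rational}
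\left| \tbinom{\theta_j}{k} a \right| \leq |a| \qquad (a \in L, \ k \geq 0, \ j=1,\dots,q).
\end{equation}
We assume this from now on. A \emph{differential module} over $L$ is a finite-dimensional
vector space with commuting actions of the $\partial_j$ obeying the Leibniz rule. On such a module,
\begin{equation} \label{E:leibniz}
\tbinom{\theta_j}{k}(a\bbv) = \sum_{i=0}^k \tbinom{\theta_j}{k-i}(a) \, \tbinom{\theta_j}{i}(\bbv).
\end{equation}
Applying this rule to $a = b \cdot (a/b)$ and inducting on $k$, we see that \eqref{E:rational}
passes from a ring with a multiplicative norm to its completed fraction field.
\end{defn}

\begin{defn}
For a differential module $V$ of dimension $d>0$, put
\[
f^{(j)}(V) = \lim_{k \to \infty} \frac 1k \log \left| \tbinom{\theta_j}{k} \right|_V
= c + \log \left( |z_j| \, |\partial_j|_{\spec,V} \right),
\qquad f(V) = \max_j f^{(j)}(V).
\]
These numbers are nonnegative, since the $k$-fold commutator of $\binom{\theta_j}{k}$ with $z_j$
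is $z_j^k$, and they vanish for $V = L$. Hence
$e^{-f(V)} = \min_j |\partial_j|_{\spec,L}/|\partial_j|_{\spec,V}$ is the intrinsic radius
$IR(V)$ of \cite{kx}.

The \emph{log-radii} $f_1(V) \geq \cdots \geq f_d(V)$ are obtained by listing $f(W)$ with
multiplicity $\dim W$ for each Jordan--H\"older constituent $W$ of $V$. In the notation of
\cite{kx}, $f_i(V) = -\log IR(V;i)$. We call $V$ \emph{pure} if its log-radii coincide. Put
\[
F_l(V) = \sum_{i=1}^l f_i(V), \qquad
H(V,s) = \sum_{i=1}^d \max\{f_i(V), s\} = \max_{0 \leq l \leq d} \{F_l(V) + (d-l)s\}.
\]
\end{defn}

\begin{remark} \label{R:basic}
We record four elementary facts. The spectral norm of a block triangular operator is the largest
of those of its diagonal blocks, so $f(V) = f_1(V)$. The identity
\[
\Bigl( \frac{\partial_j^k}{k!} \phi \Bigr)(\bbv) = \sum_{i=0}^k (-1)^i
\frac{\partial_j^{k-i}}{(k-i)!} \Bigl( \phi \Bigl( \frac{\partial_j^i}{i!} \bbv \Bigr) \Bigr)
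\qquad (\phi \in V^\vee, \ \bbv \in V)
\]
and biduality give $f(V^\vee) = f(V)$. For any finite spanning set $(\bbe_i)$ of $V$,
\eqref{E:leibniz} gives
\begin{equation} \label{E:span}
f^{(j)}(V) = \lim_{N \to \infty} \frac 1N \log \max_{i, \, k \leq N}
\left| \tbinom{\theta_j}{k} \bbe_i \right|.
\end{equation}
Finally, the operators $k! \binom{\theta_j}{k}$ with $k \leq N$ have the same $\ZZ$-span as the
$\theta_j^k$ with $k \leq N$, so
\begin{equation} \label{E:theta}
\max\{f^{(j)}(V) - c, 0\} = \max\{\log |\theta_j|_{\spec,V}, 0\}.
\end{equation}
\end{remark}

\subsection{Decomposition by subsidiary radii}

\begin{hypo}
In this subsection and the next, we take $q=1$ and drop the index $j$.
\end{hypo}

\begin{notation}
Let $\calD = L\{\partial\}$ be the ring of twisted polynomials in $\partial$. The elements
$\delta_k = \binom{\theta}{k}$ form a basis of $\calD$ over $L$. For $s \geq 0$, put
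\[
\Bigl| \sum_k a_k \delta_k \Bigr|_s = \max_k |a_k| e^{sk}.
\]
This norm is submultiplicative. Indeed, \eqref{E:leibniz} moves scalars past the $\delta_k$,
and $\delta_i \delta_k$ is a $\ZZ$-linear combination of $\delta_0, \dots, \delta_{i+k}$
because it is an integer-valued polynomial in $\theta$.
\end{notation}

The next three results all rest on the following observation.

\begin{lemma}[after Robba] \label{L:robba}
Suppose that all log-radii of $V$ exceed $s \geq 0$. Then for each $\bbv \in V$, there exists
$Q \in \calD$ with $Q\bbv = \bbv$ and $|Q|_s < 1$.
\end{lemma}
\begin{proof}
The seminorm $\|\bbw\| = \inf\{|Q|_s : Q\bbv = \bbw\}$ on $\calD\bbv$ satisfies
$\|\delta_k \bbw\| \leq e^{sk} \|\bbw\|$. Hence its kernel $U$ is a differential submodule,
and if $\calD\bbv/U$ were nonzero, we would have $f(\calD\bbv/U) \leq s$. The hypothesis
excludes this, so $\|\bbv\| = 0$.
\end{proof}

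\begin{prop} \label{P:decomp}
Every differential module is a direct sum of pure ones.
\end{prop}
\begin{proof}
By induction on length, it is enough to split all extensions between irreducible modules $A,B$
with $f(A) \neq f(B)$. Extensions of $B$ by $A$ are classified by the cokernel of $\partial$ on
$A \otimes B^\vee$. Since duality preserves $f$, it suffices to show that $\partial$ is surjective
on $A \otimes B$ whenever $A,B$ are irreducible and $f(A) < s < f(B)$.

Given $\bbv \in B$, choose $Q = \sum a_k \delta_k$ as in Lemma~\ref{L:robba}. Its formal adjoint
$Q^* = \sum (-1)^k z^{-k} \delta_k z^k a_k$ also satisfies $|Q^*|_s < 1$. Since $f(A) < s$, the operator
norm on $A$ of an element of $\calD$ is at most a constant times its $s$-norm. Thus $1 - Q^*$ is
invertible on $A$, by the geometric series. For $\bbw \in A$, integration by parts gives
\[
(1-Q^*)\bbw \otimes \bbv = \bbw \otimes Q\bbv - Q^*\bbw \otimes \bbv \in \partial(A \otimes B).
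\]
So the image of $\partial$ contains all elementary tensors.
\end{proof}

\subsection{Wronskians and Newton polygons}

\begin{theorem} \label{T:wronskian}
Let $(\bbe_i)$ be a finite spanning set of a differential module $V$, and let $1 \leq l \leq \dim V$.
Fix a norm on $\bigwedge^l V$, and put
\[
\Delta_{l,N} = \max_{i_1, \dots, i_l} \ \max_{k_1, \dots, k_l \leq N}
\left| \delta_{k_1} \bbe_{i_1} \wedge \cdots \wedge \delta_{k_l} \bbe_{i_l} \right|.
\]
Then $F_l(V) = \lim_{N \to \infty} N^{-1} \log \Delta_{l,N}$.
\end{theorem}
\begin{proof}
Let $\Lambda_N$ be the $\gotho_L$-span of the $\delta_k \bbe_i$ with $k \leq N$. Then $\Delta_{l,N}$ is
the largest norm of a wedge of $l$ elements of $\Lambda_N$. If a second spanning set lies in
$a\Lambda_0$, then by \eqref{E:leibniz} its $N$-th lattice lies in $a\Lambda_N$ for every $N$.
So the assertion depends neither on the spanning set nor on the norm. By Proposition~\ref{P:decomp},
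we may take $(\bbe_i)$ to be a basis in which $\bbe_i$ belongs to a pure summand of log-radius
$f_i = f_i(V)$, and use the associated supremum norms.

The $i$-th coordinate is then bounded on $\Lambda_N$ by $e^{Nf_i + o(N)}$. Hence
$\log \Delta_{l,N} \leq N F_l(V) + o(N)$. For the opposite inequality, it suffices to find in $\Lambda_N$ a
multiple of each $\bbe_i$ of norm at least $e^{Nf_i - o(N)}$. If $f_i = 0$, take $\bbe_i$ itself.

Otherwise fix $s \in (0,f_i)$. Lemma~\ref{L:robba} gives an operator $Q$, of order $h$ say, with
$Q\bbe_i = \bbe_i$ and $|Q|_s < 1$. The lattice $\Lambda_N$ is free, being finitely generated and torsion-free
over a valuation ring. Let $\|\cdot\|$ be the supremum norm defined by one of its bases, and put
\[
b = \max_{k \leq N} e^{-sk} \|\delta_k \bbe_i\| > 0.
\]
For $k \leq N-h$, the operator $\delta_k Q$ has order at most $N$, so
\[
\|\delta_k \bbe_i\| = \|\delta_k Q \bbe_i\| \leq |\delta_k Q|_s \, b < e^{sk} b.
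\]
The maximum defining $b$ is therefore attained at some $k > N-h$. As $\|\delta_k \bbe_i\| \leq 1$,
we get $\|\bbe_i\| \leq b \leq e^{-s(N-h)}$. Thus $\Lambda_N$ contains a multiple of $\bbe_i$ of norm at least
$e^{s(N-h)}$. Here $h$ is independent of $N$, and $s$ may be taken arbitrarily close to $f_i$.
\end{proof}

The second formula is classical (see \cite[Th\'eor\`eme~1.5]{christol-dwork} and \cite{young}).
We include a proof, since Lemma~\ref{L:robba} yields one quickly.

\begin{prop} \label{P:newton}
Suppose that $|z|=1$. Let $P = \sum_k a_k \partial^k$ be monic of order $d$, and put $V = \calD/\calD P$.
Then
\[
H(V,s) = dc + \max_k \{\log |a_k| + k(s-c)\} \qquad (s \geq c).
\]
\end{prop}
\begin{proof}
For $\tau > 0$, put $\nu_\tau(\sum b_k \partial^k) = \max_k \{\log |b_k| + k\tau\}$. Since
$|\partial|_L \leq 1 < e^\tau$, a twisted product differs from the commutative one by strictly smaller terms.
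So $\nu_\tau(P_1P_2) = \nu_\tau(P_1) + \nu_\tau(P_2)$ by Gauss's lemma. Both sides of the desired
formula are thus additive under factorization of $P$, and we may assume $V$ is irreducible. Let $\bbv \in V$ be the class of $1$,
and put $\tau_0 = \max\{f(V)-c, 0\}$. We must show that $\nu_\tau(P) = d\max\{\tau_0,\tau\}$ for $\tau>0$.
By continuity, it suffices to show that $\nu_\tau(P)$ equals $d\tau$ for $\tau > \tau_0$ and is constant for
$0 < \tau < \tau_0$.

Let $\tau > \tau_0$, so that $|\partial|_{\spec,V} < e^\tau$. For large $N$, we have
$\partial^N \bbv = \sum_{k<d} b_k \partial^k \bbv$ with $\log |b_k| + k\tau \leq N\tau$. Writing
$\partial^N - \sum b_k \partial^k = P_1 P$, we get $\nu_\tau(P_1) + \nu_\tau(P) = N\tau$. Both factors are monic,
so the two terms are at least $(N-d)\tau$ and $d\tau$. This forces $\nu_\tau(P) = d\tau$.

Let $0 < \tau_1 < \tau_0$. Lemma~\ref{L:robba} gives $1 - Q = P_1 P$ with $|Q|_{\tau_1 + c} < 1$.
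Since $|k!| \geq e^{-ck}$, for $0 < \tau \leq \tau_1$ we have $\nu_\tau(Q) < 0$, and hence
$\nu_\tau(P_1) + \nu_\tau(P) = 0$. Both terms are nondecreasing in $\tau$, so both are constant on $(0,\tau_1]$.
\end{proof}

\subsection{Multiple derivations}

We now allow any $q \geq 1$.

\begin{lemma} \label{L:joint}
Every differential module is a direct sum of differential submodules which are pure for each $\partial_j$
separately, and hence pure.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{P:decomp} to $\partial_j$, and let $V_a$ be the sum of the summands of log-radius $a$.
For $i \neq j$ and $a \neq b$, the component $V_a \to V_b$ of $\partial_i$ is $L$-linear and commutes with $\partial_j$,
so it vanishes. Thus each $V_a$ is stable under all the derivations, and we may treat $j = 1, \dots, q$ in turn.
\end{proof}

\begin{construction} \label{Con:generic}
Let $E$ be the completion of $L(x_1, \dots, x_q)$ for the Gauss norm with $|x_j| = |z_j|$. Treating the $x_j$ as
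constants, equip $E$ with the single derivation $\partial = \sum_j x_j \partial_j$. We have
\begin{equation} \label{E:multinomial}
\frac{\partial^k}{k!} = \sum_{\alpha_1 + \cdots + \alpha_q = k} \ \prod_{j=1}^q (x_j/z_j)^{\alpha_j} \tbinom{\theta_j}{\alpha_j}.
\end{equation}
So $\partial^k/k!$ has norm at most $1$ on $L[x_1, \dots, x_q]$, and $E$ is of rational type with the parameter
$z_1/x_1$, which has norm $1$.
\end{construction}

\begin{prop} \label{P:generic}
A differential module $V$ over $L$ has the same log-radii as the $\partial$-differential module $V \otimes_L E$.
\end{prop}
\begin{proof}
We may assume $V$ is irreducible. Let $\bbe_1, \dots, \bbe_d$ be a basis, and put $a = f(V)$. By \eqref{E:multinomial},
$|\partial^k \bbe_i/k!| \leq e^{ka + o(k)}$. So by \eqref{E:span}, all log-radii of $V \otimes E$ are at most $a$.

By Lemma~\ref{L:joint}, $V$ is pure of log-radius $a$ for some single derivation $\partial_j$. The Wronskian
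\[
\frac{\partial^{k_1}}{k_1!} \bbe_{i_1} \wedge \cdots \wedge \frac{\partial^{k_d}}{k_d!} \bbe_{i_d}
\]
is a polynomial in $x_1, \dots, x_q$. Its coefficient of $x_j^{k_1 + \cdots + k_d}$ is the same expression formed with
$\partial_j$. Hence $\Delta_{d,N}$ for $(V \otimes E, \partial)$ is at least $\Delta_{d,N}$ for $(V,\partial_j)$.
Theorem~\ref{T:wronskian} now gives $F_d(V \otimes E) \geq da$, so all log-radii of $V \otimes E$ equal $a$.
\end{proof}

\subsection{Frobenius in all variables}

In this subsection, we assume $p>0$. For a differential module $V$, let $V_\nil$ be the set of $\bbv \in V$ such that
$\lim_k \theta_j^k \bbv = 0$ for every $j$. The index $\alpha$ runs over $\{0, \dots, p-1\}^q$.

\begin{lemma} \label{L:split}
If $f(V) < c$, then $V = \bigoplus_\alpha z^\alpha V_\nil$ with bounded projections, and each $\theta_j$ has spectral norm
less than $1$ on $V_\nil$.
\end{lemma}
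\begin{proof}
The operators $k!\binom{\theta_j}{k}$ tend to $0$, so the powers of $\theta_j$ are bounded. Replace the norm by the equivalent
$\QQ_p$-norm $\sup_{k_1, \dots, k_q} |\theta_1^{k_1} \cdots \theta_q^{k_q} \bbv|$, for which $|\theta_j|_V \leq 1$. The congruence
\[
(\theta_j^p - \theta_j)^k \equiv (pk)! \tbinom{\theta_j}{pk} \pmod{p\ZZ[\theta_j]}
\]
shows that $\theta_j^p - \theta_j$ has spectral norm less than $1$. So $V$ is a module over the completion of
$\ZZ[\theta_1, \dots, \theta_q]$ at the ideal generated by $p$ and the $\theta_j^p - \theta_j$. By the Chinese remainder theorem, this ring is
\[
\prod_\alpha \ZZ_p[[\theta_1 - \alpha_1, \dots, \theta_q - \alpha_q]].
\]
On the summand of $V$ indexed by $\alpha$, the operator $\theta_j - i$ has spectral norm less than $1$ if
$i \equiv \alpha_j \pmod p$, and is an isometry for the other integers $i$. That summand is therefore the set of $\bbv$ with
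$(\theta_j - \alpha_j)^k \bbv \to 0$ for all $j$. This set is $z^\alpha V_\nil$, because $(\theta_j - \alpha_j) z^\alpha = z^\alpha \theta_j$.
\end{proof}

The next computation is adapted from the proof of \cite[Lemma~1.4.9]{kx}.

\begin{lemma} \label{L:binomial}
Let $\theta$ be a linear operator of norm at most $1$ on a normed $\QQ_p$-vector space, whose powers tend to $0$ pointwise.
Then for every vector $\bbw$ and every $N$,
\[
\max_{k \leq pN} \left| \tbinom{\theta}{k} \bbw \right| = \max_{k \leq N} \left| \tbinom{\theta/p}{k} \bbw \right|.
\]
\end{lemma}
\begin{proof}
We have $\binom{\theta}{k} = \frac{\theta-k+1}{k} \binom{\theta}{k-1}$, so on the left only multiples of $p$ matter. For these,
\[
\binom{\theta}{pk} = \binom{\theta/p}{k} \prod_{0 < i < pk, \ p \nmid i} \frac{\theta - i}{i}.
\]
Each factor in the product is an isometry, since for $h$ large we have
$|\bbw| = |(\theta^h - i^h)\bbw| \leq |(\theta - i)\bbw| \leq |\bbw|$.
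\end{proof}

\begin{construction} \label{Con:frob}
Put $L' = L_\nil$, which is a subring of $L$ by the Leibniz rule. By Lemma~\ref{L:split}, it is closed and
$L = \bigoplus_\alpha z^\alpha L'$. So $L'$ is a complete field with $[L:L'] = p^q$. By Lemma~\ref{L:binomial}, it is of rational
type with parameters $z_j^p$, the role of $\theta_j$ being played by $\theta_j/p$. For a differential module $V$ over $L$,
let $\varphi_* V$ denote $V$ viewed as a differential module over $L'$.
\end{construction}

\begin{prop} \label{P:frob}
Counted with multiplicity, the log-radii of $\varphi_* V$ which are less than $pc$ are the numbers $pf_i(V)$ for which $f_i(V) < c$.
Consequently,
\begin{equation} \label{E:frob}
H(V,s) - H(V,c) = \frac 1p \bigl( H(\varphi_* V, ps) - H(\varphi_* V, pc) \bigr) \qquad (0 \leq s \leq c).
\end{equation}
\end{prop}
\begin{proof}
We may assume $V$ is irreducible. Since $pc = c + \log p$, \eqref{E:theta} shows that a nonzero differential module $W$ over $L'$
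has $f(W) < pc$ exactly when $|\theta_j|_{\spec,W} < 1$ for all $j$.

Decompose $\varphi_* V$ by Lemma~\ref{L:joint}, and let $U$ be the sum of the summands of log-radius less than $pc$; thus $U \subseteq V_\nil$.
Any nonzero such summand $W$ spans $V$ over $L$, by irreducibility. Renorm $W$ as in the proof of Lemma~\ref{L:split}, and apply
Lemma~\ref{L:binomial} and \eqref{E:span} to a basis of $W$. This gives $f(W) = pf(V)$.

If $f(V) \geq c$, it follows that $U = 0$. If $f(V) < c$, then Lemma~\ref{L:split} gives $f(V_\nil) < pc$, so $U = V_\nil$;
it also gives $\dim_{L'} V_\nil = \dim_L V$. This proves the first assertion. The second follows because only log-radii less than $c$
contribute to the left side of \eqref{E:frob}, and only those less than $pc$ to the right side.
\end{proof}

\section{Differential modules on polyannuli}

We now let the Gauss norm vary. After one lemma on convex functions, the theorem will follow by applying the preceding formulas at
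every point.

\subsection{Convex functions}

\begin{defn}
An affine functional $\lambda$ on $\RR^n$ is \emph{transintegral} if its linear part $\tilde\lambda$ has integer coefficients.
A \emph{TRP} (transrational polyhedral) set is a nonempty subset of $\RR^n$ cut out by finitely many inequalities $\lambda \geq 0$
with $\lambda$ transintegral. It may be unbounded, and may have any dimension. A function is \emph{transintegral polyhedral} if it is the
maximum of finitely many transintegral functionals.
\end{defn}

The idea of bounding interior slopes by boundary data is taken from \cite[Lemma~3.2.12]{kx}; see also \cite{kedlaya-tynan}.
It is easier to carry out here because supporting functionals are given at boundary points too.

\begin{lemma} \label{L:finite}
Let $C$ be a TRP set, and let $\calA$ be a set of transintegral functionals such that the maximum
$g(r) = \max_{\lambda \in \calA} \lambda(r)$ is attained for each $r \in C$. Suppose that $g(r) \leq b(1 + \|r\|)$ on $C$ for some $b>0$.
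Then $g$ is the maximum of a finite subset of $\calA$.
\end{lemma}
\begin{proof}
By induction on dimension, applied to the proper faces of $C$, some finite set $\calA_0 \subseteq \calA$ computes $g$ on the relative boundary.
Suppose that $\lambda \in \calA$ agrees with $g$ at a relative interior point $r$, and let $w \in \ZZ^n$ be parallel to the affine hull of $C$.
If the ray from $r$ in the direction $w$ stays in $C$, then $\tilde\lambda(w) \leq b\|w\|$. Otherwise it meets the boundary at a point $r'$, where $g$
agrees with some $\mu \in \calA_0$. Then $\mu(r) \leq \lambda(r)$ and $\mu(r') \geq \lambda(r')$, so $\tilde\lambda(w) \leq \tilde\mu(w)$.

The directions parallel to $C$ have a basis of integer vectors. Applying the above to these vectors and their negatives leaves finitely many
possibilities for the linear part of $\lambda|_C$. Two such functionals with the same linear part agree on $C$, since each is at most $g$ and attains $g$ somewhere.
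\end{proof}

\subsection{Convexity and truncated sums}

\begin{hypo}
For the rest of the paper, $K$ is a field of rational type with parameters $u_1, \dots, u_m$, where $m \geq 0$. Fix $n \geq 1$, put $q = m+n$, and write
$(z_1, \dots, z_q) = (u_1, \dots, u_m, t_1, \dots, t_n)$.
\end{hypo}

\begin{notation}
For $r \in \RR^n$, let $L_r$ be the completion of $K(t_1, \dots, t_n)$ for the Gauss norm with $|t_i|_r = e^{-r_i}$. It is of rational type with
parameters $z_1, \dots, z_q$, as one checks \eqref{E:rational} termwise on polynomials. Let $E_r$ be the field obtained from $L_r$ by Construction~\ref{Con:generic}.

For a TRP set $C$, let $R_C$ be the ring of series $\sum_{\beta \in \ZZ^n} a_\beta t^\beta$ over $K$ for which the numbers
$\sup_{r \in C} |a_\beta t^\beta|_r$ are finite and tend to $0$. It embeds in $L_r$ for each $r \in C$. A \emph{differential module} over $R_C$ is a finite
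projective module $M$ with commuting actions of the $\theta_j$ obeying the Leibniz rule. We write $f_l(M,r)$, $F_l(M,r)$ and $H(M,r,s)$ for the invariants of $M \otimes L_r$.
\end{notation}

\begin{prop} \label{P:compact}
Let $C$ be a compact TRP set, and let $M$ be a differential module of rank $d$ over $R_C$. As functions of $r \in C$:
\begin{enumerate}
\item[(a)] each $F_l(M,r)$ is convex;
\item[(b)] for each $s>0$, $H(M,r,s)$ is transintegral polyhedral;
\item[(c)] each $F_l(M,r)$ is continuous.
\end{enumerate}
\end{prop}
\begin{proof}
Put $R = R_C[x_1, \dots, x_q]$. As $C$ is compact, the $t_i$ are units, so $\partial = \sum x_j \partial_j$ acts on $R$ and on $M \otimes R$.
For nonzero $g \in R$, let $|g|_r$ be its norm in $E_r$. The function $\log |g|_r$ is transintegral polyhedral on $C$: it is the maximum of one transintegral
functional for each monomial of $g$, and these functionals tend uniformly to $-\infty$.

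(a) Choose generators $\bbe_i$ of $M$, and realize $M$ as a direct summand of a finite free module. This provides coordinates, and hence a supremum norm, on
each $\bigwedge^l (M \otimes E_r)$. The wedges of the $\partial^k \bbe_i/k!$ have coordinates in $R$ which do not depend on $r$. Since the parameter of $E_r$ has
norm $1$, it follows that $\log \Delta_{l,N}$ is a convex function of $r$. By Theorem~\ref{T:wronskian} and Proposition~\ref{P:generic}, $F_l(M,r)$ is a pointwise limit
of convex functions.

(b) By (a), $H(M,r,s) = \max_l \{F_l(M,r) + (d-l)s\}$ is convex. So it suffices to write it as a difference of transintegral polyhedral functions. Indeed, $C$ is then
covered by finitely many polyhedra of dimension $\dim C$, on each of which $H$ agrees with a transintegral functional, and by convexity these functionals are at most $H$ on all of $C$.

Suppose first that $s \geq c$; this is the only case if $p=0$. Put $B = \Frac R$. Each Jordan--H\"older constituent of the $\partial$-differential module $M \otimes B$ is generated by any
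of its nonzero elements, so has the form $B\{\partial\}/B\{\partial\}P$ with $P$ monic. Write $P = \sum_{k=0}^{h} (g_k/g) \partial^k$ with $g_k, g \in R$. The field $B$ embeds in every
$E_r$. By Propositions~\ref{P:newton} and~\ref{P:generic}, $H(M,r,s)$ is the sum over the constituents of
\[
hc + \max_k \{\log |g_k|_r + k(s-c)\} - \log |g|_r,
\]
which has the required form.

Now suppose that $0 < s < c$. We induct on the least $N$ with $p^N s \geq c$, for all $K$, $C$ and $M$ at once. Let $K'$ be given by Construction~\ref{Con:frob}, with $K' = K$ if $m=0$.
Let $R' \subseteq R_C$ consist of the series in $t_1^p, \dots, t_n^p$ with coefficients in $K'$. This is the ring $R_{pC}$ for the base field $K'$ and the variables $t_i^p$.
Lemma~\ref{L:split} for $K$ gives $R_C = \bigoplus_\alpha z^\alpha R'$. So $M$, with the operators $\theta_j/p$, is a differential module $\varphi_* M$ over $R'$.

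The closure of $K'(t_1^p, \dots, t_n^p)$ in $L_r$ lies in $L'_r$, and the $p^q$ monomials $z^\alpha$ span $L_r$ over it. It therefore equals $L'_r$, and
$(\varphi_* M) \otimes_{R'} L'_r = \varphi_*(M \otimes L_r)$. Now \eqref{E:frob} reads
\[
H(M,r,s) = H(M,r,c) + \frac 1p H(\varphi_* M, pr, ps) - \frac 1p H(\varphi_* M, pr, pc).
\]
If $\lambda$ is transintegral, then so is $r \mapsto \lambda(pr)/p$. This completes the induction.

(c) The function $H(M,r,s)$ is $d$-Lipschitz in $s$, so by (b) it is continuous on $C \times [0,\infty)$. Let $b$ be an upper bound on $C$ for $H(M,r,1)$, and hence for $f_1(M,r)$. Then
\[
F_l(M,r) = \min_{0 \leq s \leq b} \{H(M,r,s) - (d-l)s\},
\]
the minimum being attained at $s = f_l(M,r)$. The right side is continuous in $r$.
\end{proof}

\subsection{Variation of subsidiary radii}

\begin{defn} \label{D:polyannulus}
We recall the setting of \cite[\S 3.3]{kx}. Let $C_1 \subseteq C_2 \subseteq \cdots$ be TRP sets with union $\Sigma$, and let $S \subseteq [0,\infty)^n$ be the union of the closures of the sets $e^{-C_h}$.
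Such a set $S$ is called \emph{ind-log-TRP}, and \emph{log-TRP} if the sequence is constant. (In \cite{kx}, $\Sigma$ is written $-\log \mathring{S}$.) The polyannulus $A_K(S)$ is defined by the condition
$(|t_1|, \dots, |t_n|) \in S$. A differential module $M$ on it is a locally free coherent sheaf with an integrable connection in the variables $z_1, \dots, z_q$.

Suppose that $C$ is a TRP subset of some $C_h$ and that $e^{-C}$ is bounded. Then $R_C$ is an affinoid algebra whose spectrum maps to $A_K(S)$, so $M$ pulls back to a differential module over $R_C$.
This is all that we use about $M$. It applies to every compact TRP subset of $\Sigma$, because some $C_h$ contains all the vertices of such a set.
\end{defn}

\begin{theorem}[Kedlaya--Xiao] \label{T:main}
With notation as in Definition~\ref{D:polyannulus}, let $M$ have rank $d$, and let $1 \leq l \leq d$. Let $C$ be any TRP subset of $\Sigma$.
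\begin{enumerate}
\item[(a)] (Continuity) Both $f_l(M,r)$ and $F_l(M,r)$ are continuous on $C$.
\item[(b)] (Convexity) $F_l(M,r)$ is convex on $\Sigma$.
\item[(c)] (Polyhedrality) Let $r_0 \in C$, and suppose that $l=d$ or $f_l(M,r_0) > f_{l+1}(M,r_0)$. Then $F_l(M,r)$ is transintegral polyhedral on a neighborhood of $r_0$ in $C$.

The functions $d!F_l(M,r)$ and $F_d(M,r)$ are transintegral polyhedral on all of $C$ if and only if $f_1(M,r) = O(1 + \|r\|)$ on $C$. This condition holds whenever $M$ is defined over $R_C$;
in particular, it holds if $C$ is compact, or if $S$ is log-TRP and $e^{-C}$ is bounded.
\item[(d)] (Monotonicity) Suppose that $S$ is log-TRP. Let $r, r' \in \Sigma$ satisfy $r_i \leq r'_i$ for all $i$, and suppose that the ray from $r$ through $r'$ lies in $\Sigma$. Then $F_l(M,r) \geq F_l(M,r')$.
\end{enumerate}
\end{theorem}
\begin{proof}
We omit $M$ from the notation. Intersecting with boxes shows that each point of $C$ has a compact TRP neighborhood in $C$, and that any two points of $\Sigma$ lie in a compact TRP subset of $\Sigma$.
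So (a) and (b) follow from Proposition~\ref{P:compact}.

For (c), fix $r_0 \in C$. Say that a functional \emph{supports} a function if it is at most that function on $C$, with equality at $r_0$. Call $k \in \{0, \dots, d\}$ a \emph{break} if $k \in \{0,d\}$ or $f_k(r_0) > f_{k+1}(r_0)$.
We claim that for each break $k$, some transintegral functional $\lambda_k$ supports $F_k$. Take $\lambda_0 = 0$. If $k>0$ and $f_k(r_0) > 0$, choose $s$ with $f_k(r_0) > s > f_{k+1}(r_0)$, where $f_{d+1} = 0$. By (a),
\begin{equation} \label{E:local}
F_k(r) = H(r,s) - (d-k)s \qquad \text{for $r \in C$ near $r_0$}.
\end{equation}
So by Proposition~\ref{P:compact}(b), there is a transintegral $\lambda_k$ with $\lambda_k \leq F_k$ near $r_0$ and with equality at $r_0$. By convexity, the inequality holds on all of $C$.
The remaining case is $k=d$ with $f_d(r_0) = 0$. There the functional for the preceding break also supports $F_d$, because the $f_i$ are nonnegative. This proves the claim.

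Let $k < k'$ be consecutive breaks with $k \leq l \leq k'$. Since $f_1 \geq \cdots \geq f_d$, we have
\[
(k'-k) F_l \geq (k'-l) F_k + (l-k) F_{k'} \geq (k'-l) \lambda_k + (l-k) \lambda_{k'}
\]
on $C$, with equality at $r_0$. As $k'-k$ divides $d!$, both $d!F_l$ and $F_d$ are supported by transintegral functionals at the arbitrary point $r_0$. If $f_1 = O(1+\|r\|)$, Lemma~\ref{L:finite} shows that they are
transintegral polyhedral on $C$. The converse is clear from $0 \leq f_1 \leq F_l$. The local assertion of (c) follows from \eqref{E:local} if $l<d$, and from the global assertion on a compact TRP neighborhood of $r_0$ if $l=d$.

Suppose that $M$ is defined over $R_C$. Choose generators $\bbe_i$, and write $\theta_j \bbe_i = \sum_k g_{ijk} \bbe_k$ with $g_{ijk} \in R_C$. For the quotient norm on $M \otimes L_r$ defined by these generators,
$\theta_j$ has norm at most $\max_{i,k}\{1, |g_{ijk}|_r\}$. By \eqref{E:theta}, $f_1$ is then bounded on $C$. This finishes (c).

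For (d), apply the last paragraph to the set $C$ of points of $\Sigma$ whose coordinates are at least those of $r$. This set contains the ray, and $e^{-C}$ is bounded. So $F_l$ is bounded and convex on the ray, and hence nonincreasing.
\end{proof}

\begin{caution} \label{C:reading}
The wording of \cite[Theorem~3.3.9]{kx} differs from ours in two respects. It states continuity and local polyhedrality without naming a TRP subset, although its proof also treats one such subset at a time.
This makes no difference at a point with a TRP neighborhood in $\Sigma$, and so none at all if $S$ is log-TRP, or if $\Sigma$ is open or a product of intervals. It also omits the growth condition in (c).

Neither qualification can be dropped. Take $K = \CC((\varpi))$ with $|\varpi| = e^{-1}$ and $m=0$. For a Laurent series $g$ without constant term, the rank one module with $\nabla \bbv = \bbv \otimes dg$ has
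$f_1(r) = \max\{0, \log |g|_r\}$.
\begin{enumerate}
\item[(i)] Let $C_h = \{0 \leq r_2 \leq h r_1, \ r_1 \leq 1\}$ and $g = \sum_{k \geq 1} \varpi^k t_1^{k^3} t_2^{-k^2}$. Then $f_1(0,0) = 0$, while $f_1(k^{-3}, 2/k) \geq k-1$. So $f_1$ is not continuous for the topology which $\Sigma$ inherits from $\RR^2$.
\item[(ii)] Let $S = (0,1]$ and $g = \sum_{k \geq 1} \varpi^{k^2} t^{-k}$. Then $f_1(r) = \max_{k \geq 0} \{kr - k^2\}$ has infinitely many slopes on the TRP set $\Sigma = [0,\infty)$.
\end{enumerate}
The essential singularity is what matters in (ii). If the $g_{ijk}$ in the proof above lie in $R_C[t_1^{\pm 1}, \dots, t_n^{\pm 1}]$, the same estimate still gives $f_1 = O(1+\|r\|)$.
\end{caution}

\begin{thebibliography}{99}

\bibitem{bdv}
F. Baldassarri and L. Di Vizio, Continuity of the radius of convergence of $p$-adic differential equations on Berkovich analytic spaces, arXiv:0709.2008.

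\bibitem{christol-dwork}
G. Christol and B. Dwork, Modules diff\'erentiels sur des couronnes, \textit{Ann. Inst. Fourier} \textbf{44} (1994), 663--701.

\bibitem{dwork-robba}
B. Dwork and P. Robba, On ordinary linear $p$-adic differential equations, \textit{Trans. Amer. Math. Soc.} \textbf{231} (1977), 1--46.

\bibitem{gerard-levelt}
R. G\'erard and A.H.M. Levelt, Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires, \textit{Ann. Inst. Fourier} \textbf{23} (1973), 157--195.

\bibitem{kedlaya-swan1}
K.S. Kedlaya, Swan conductors for $p$-adic differential modules, I: A local construction, \textit{Algebra Number Theory} \textbf{1} (2007), 269--300.

\bibitem{kedlaya-part3}
K.S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, III: Local semistable reduction at monomial valuations, \textit{Compos. Math.} \textbf{145} (2009), 143--172.

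\bibitem{kedlaya-book}
K.S. Kedlaya, \textit{$p$-adic Differential Equations}, Cambridge Studies in Advanced Math. 125, Cambridge Univ. Press, 2010.

\bibitem{kedlaya-tynan}
K.S. Kedlaya and P. Tynan, Detecting integral polyhedral functions, \textit{Confluentes Math.} \textbf{1} (2009), 87--109; arXiv:0811.3241.

\bibitem{kx}
K.S. Kedlaya and L. Xiao, Differential modules on $p$-adic polyannuli, \textit{J. Inst. Math. Jussieu} \textbf{9} (2010), 155--201; erratum, \textit{ibid.}, 669--671. Numbering follows arXiv:0804.1495, version of December 15, 2008.

\bibitem{pp-potential}
J. Poineau and A. Pulita, Continuity and finiteness of the radius of convergence of a $p$-adic differential equation via potential theory, arXiv:1209.6276.

\bibitem{pp-III}
J. Poineau and A. Pulita, The convergence Newton polygon of a $p$-adic differential equation III: global decompositions, arXiv:1308.0859.

\bibitem{robba}
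P. Robba, On the index of $p$-adic differential operators I, \textit{Annals of Math.} \textbf{101} (1975), 280--316.

\bibitem{young}
P.T. Young, Radii of convergence and index for $p$-adic differential operators, \textit{Trans. Amer. Math. Soc.} \textbf{333} (1992), 769--785.

\end{thebibliography}
\end{document}
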